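\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Uone}{\mathrm{U}(1)}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nine-point blow-ups and Stokes' formula]
{Semi-positivity for nine-point blow-ups of the plane via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koike's theorems on the semi-positivity of the anti-canonical bundle of the plane blown up at nine points. Elliptic curves and cycles of rational curves are treated together, without deforming the surface: one application of Stokes' formula cancels the small divisors. We also give a short proof of the linearization theorem for families from which Koike deduced these results.
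\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the neighborhood of an anti-canonical curve in a surface and its effect on Hermitian metrics. We begin with the metrics. A line bundle on a projective manifold is \emph{nef} if its degree on every curve is non-negative, and \emph{semi-positive} if it carries a smooth Hermitian metric of semi-positive curvature. The second property implies the first, but not conversely \cite[Example 1.7]{DPS}.

Let $X$ be a blow-up of $\mathbb{P}^2$ at nine points with $K_X^{-1}$ nef. Let $Y\in|K_X^{-1}|$ be a smooth elliptic curve or a \emph{cycle of rational curves}, that is, a reduced nodal curve with rational components whose dual graph is a cycle. A rational curve with one node is allowed. The normal bundle $N:=[Y]|_Y$ has degree zero on each component. A line bundle is \emph{unitary flat} if it can be given by locally constant transition functions of modulus one. A \emph{pseudoflat neighborhood system} is a fundamental system of neighborhoods with Levi-flat boundaries. We give a new proof of the following two theorems.

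\begin{theorem}[{\cite[Theorem 1.2]{K23}}]\label{thm:cycle}
If $Y$ is a cycle of rational curves, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $K_X^{-1}$ is semi-positive;
\item[(ii)] $N$ is unitary flat;
\item[(iii)] $Y$ has a pseudoflat neighborhood system;
\item[(iv)] $c_1(K_X^{-1})$ contains more than one closed positive $(1,1)$-current.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{K23}, \cite{CFSTZ}}]\label{thm:smooth}
If $Y$ is smooth, then $K_X^{-1}$ is semi-positive and $Y$ has a pseudoflat neighborhood system.
\end{theorem}

Let us recall the earlier proofs. Under a Diophantine condition on $N$, semi-positivity is due to Arnol'd, Ueda and Brunella for smooth $Y$ \cite{A,U83,B}, and to Koike for cycles \cite{K17}. The case where $N$ is not unitary flat was settled in \cite{U91,K17}; like \cite{K23}, we quote that result (Theorem \ref{thm:nonunitary}). The difficulty lies with the unitary flat bundles whose powers approach the trivial bundle very fast.

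Koike \cite{K23} dealt with them by moving the ninth point. He proved a linearization theorem for families under five assumptions, and verified these separately for cycles and for elliptic curves. This gave Theorem \ref{thm:cycle}, and Theorem \ref{thm:smooth} when the holonomy group of $N$ has rank at most one. Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} removed the rank condition. They construct a smooth fibration of a neighborhood by holomorphic discs, and correct it by a fixed point argument with Sobolev estimates. Koike and Takakura \cite{KT} then proved a general linearization theorem for smooth hypersurfaces of compact K\"ahler manifolds. Both of these linearization results require $Y$ to be smooth, while the theorems of \cite{K26} on singular curves in surfaces assume that $N$ is torsion or Diophantine. We know of no proof of Theorem \ref{thm:cycle} other than the original one.

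Our argument runs as follows. We must solve a sequence of \v{C}ech equations $\delta b_n=-\delta P_n$ on $Y$ with values in $N^{-n}$, where $P_n$ is a cochain with poles along $Y$. Write the flat connection of $N^{-n}$ as $d+\ii\eta$. When $\eta$ is small, inverting $\delta$ costs a factor $1/|\eta|$, and the loss comes from nearly constant cochains. From $P_n+b_n$ and a $2$-form $\Omega$ with divisor $-Y$ we build a compactly supported $3$-form $\Xi$ with $d\Xi=-\ii\,\eta\wedge\Xi$. Hence
\[
\int\eta\wedge\Xi=0 .
\]
This identity can be divided by $|\eta|$, and it then excludes large, nearly constant solutions. The proof is the same with or without nodes. It uses no deformation, no estimate of small divisors and no elliptic estimates.

Several ideas come from earlier work. Formal correction followed by majorants is the method of Kodaira--Spencer \cite{KS} and Ueda \cite{U83}. That $\Omega$ compensates for the small divisors was discovered in \cite{CFSTZ}. Bounding a correction by a polar part, uniformly in the pole order and in the flat bundle, is the central step of \cite[Proposition 4.1]{KT}, where nearly trivial bundles are also described by small $1$-forms. What we add is the short local proof of such a bound by Stokes' formula (Proposition \ref{prop:key}), and a recursion that needs no expansion of coordinate changes, so that nodes cause no extra work.

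In \S2 we collect preliminaries. In \S3 we state two linearization theorems. The first is proved in \S4 and gives Theorems \ref{thm:cycle} and \ref{thm:smooth} in \S6. The second contains Koike's theorem for families \cite[Theorem 3.1]{K23}. It is no longer needed for the nine points, but we prove it in \S5 so as to recover all the main results of \cite{K23}.

\section{Preliminaries}

\subsection{Semi-positivity and neighborhoods}

Let $Y$ be a compact curve, smooth or nodal, in a surface $X$. We say that $[Y]$ is \emph{unitary flat near $Y$} if $Y$ has local defining functions $\widehat w_j$ whose ratios are locally constant of modulus one.

\begin{lemma}[cf.\ \cite{B}]\label{lem:metric}
If $[Y]$ is unitary flat near $Y$, then $[Y]$ is semi-positive on $X$ and $Y$ has a pseudoflat neighborhood system.
\end{lemma}

\begin{proof}
The function $\varphi=-\log|\widehat w_j|^2$ is well defined and pluriharmonic on a punctured neighborhood of $Y$. For large $c$, the sets $Y\cup\{\varphi>c\}$ form a pseudoflat neighborhood system. Fix such a $c$ and a smooth convex function $\chi$ that is constant on $(-\infty,c]$ and is the identity on $[c+1,\infty)$. Then $\chi(\varphi)$ extends by a constant to a smooth plurisubharmonic function on $X\setminus Y$. Give the canonical section of $[Y]$ the squared norm $e^{-\chi(\varphi)}$. This metric is smooth and flat near $Y$, and semi-positive elsewhere.
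\end{proof}

\begin{theorem}[{\cite{U91}, \cite[Theorems 1.1 (ii) and 1.6]{K17}}]\label{thm:nonunitary}
Let $(X,Y)$ be as in Theorem \ref{thm:cycle}, and suppose that $N$ is not unitary flat. Then integration over $Y$ is the only closed positive current in $c_1(K_X^{-1})$, and there is a strongly plurisubharmonic function on $V\setminus Y$ for some neighborhood $V$ of $Y$.
\end{theorem}

\subsection{Cochains}\label{sec:cochains}

Let $Y$ be a connected compact complex manifold or nodal curve. Take finite open covers $\{U_j\}$ and $\{U_j^*\}$ with $U_j^*\Subset U_j$. Double indices on $U$ or $V$ denote intersections. For a bounded, locally constant $\mathbb{C}^*$-valued cocycle $\tau$ and holomorphic cochains $\beta=\{\beta_j\}$, $h=\{h_{jk}\}$, put
\[
(\delta_\tau\beta)_{jk}=\tau_{jk}\beta_k-\beta_j,\qquad
\|\beta\|_Y=\max_j\sup_{U_j}|\beta_j|,\qquad
\|h\|_*=\max_{j,k}\sup_{U_j\cap U_k^*}|h_{jk}| .
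\]
A \emph{section of $\tau$} is a cochain with $\delta_\tau\beta=0$. Since the $U_k^*$ cover $Y$,
\begin{equation}\label{eq:shrink}
\|\beta\|_Y\le \sup|\tau|\cdot\max_k\sup_{U_k^*}|\beta_k|+\|\delta_\tau\beta\|_* .
\end{equation}
In particular, $\beta$ is bounded whenever $\|\delta_\tau\beta\|_*$ is finite. The next argument goes back to \cite{KS}.

\begin{lemma}\label{lem:montel}
Suppose that $\tau^\nu\to\tau$ uniformly, $\|\beta^\nu\|_Y=1$, and $\|\delta_{\tau^\nu}\beta^\nu\|_*\to0$. Then a subsequence of $\beta^\nu$ converges in $\|\cdot\|_Y$ to a non-zero section of $\tau$.
\end{lemma}

\begin{proof}
By Montel's theorem, a subsequence converges locally uniformly to some $\sigma$. We have $\delta_\tau\sigma=0$ on all $U_j\cap U_k^*$, hence on all $U_{jk}$ by the cocycle relation. Now apply \eqref{eq:shrink} to $\beta^\nu-\sigma$.
\end{proof}

We shall use three more elementary facts.

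(a) If $|\tau|=1$, a non-zero section of $\tau$ is locally constant and nowhere zero, by the maximum principle. Thus $H^0(Y,L)=0$ for every non-trivial unitary flat $L$. On an elliptic curve or a cycle of rational curves, Riemann--Roch then gives $H^1(Y,L)=0$.

(b) A holomorphic function $b$ on the subset $\{w=0\}$ of a polydisc with coordinates $(z,w)$ extends as $b(z,0)$. One on the subset $\{xy=0\}$ of a bidisc extends as $b(x,0)+b(0,y)-b(0,0)$, as in \cite{K23}. This \emph{standard extension} is linear, preserves constants, and multiplies the supremum by at most $3$.

(c) If $c_n\ge0$ and $c_n\le C\sum_{l=1}^{n-1}c_lc_{n-l}$ for $n\ge2$, then $c_n\le c_1(4Cc_1)^{n-1}$. Indeed, by induction $c_n$ is at most $C^{n-1}c_1^n$ times the $(n-1)$-st Catalan number.

\subsection{Ueda classes}

These are needed only for families. Let $Y\subset X$ have codimension $r$, ideal sheaf $\cI$, and unitary flat normal bundle $N$ with transition matrices $T_{jk}$. Local generators $v_j=(v_j^1,\dots,v_j^r)$ of $\cI$ form a \emph{system of type $m$} if $T_{jk}v_k-v_j\equiv0$ modulo $\cI^{m+1}$. Modulo $\cI^{m+2}$, these differences form a cocycle. Its class in $H^1(Y,N\otimes S^{m+1}N^*)$ is the \emph{$m$-th Ueda class}. Whether it vanishes does not depend on the system \cite{U83}, \cite[Proposition 3.6]{K17}, \cite[Lemma 3.6]{K20}. The pair $(Y,X)$ is \emph{of infinite type} if all these classes vanish.

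\section{Main results in two general configurations}

The first result concerns a single surface, which need not be compact.

\begin{theorem}\label{thm:single}
Let $Y$ be a smooth elliptic curve or a cycle of rational curves in a complex surface $X$. Suppose that $X$ carries a meromorphic $2$-form $\Omega$ with divisor $-Y$, and that $N=[Y]|_Y$ is unitary flat and not torsion. Then $[Y]$ is unitary flat near $Y$.
\end{theorem}

For the second, let $S\subset\mathbb{C}^*$ be a neighborhood of $\Uone$ and $\mathcal X\to S$ a holomorphic submersion with fibers $X_s$. Let $\mathcal Y\subset\mathcal X$ be a subvariety of codimension $r$, identified over $S$ with $Y\times S$. Here $Y$ is a connected compact manifold, or a connected compact nodal curve and $r=1$. Fix a finite open cover $\{U_j\}$ of $Y$ and, near each $U_j\times S$, generators $w_j=(w_j^1,\dots,w_j^r)$ of the ideal $\cI$ of $\mathcal Y$.

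We suppose that each $p\in Y$ lies in some $U_j$ for which $\mathcal X$ has the following coordinates near $\{p\}\times S$. If $p$ is a smooth point, they are $(z,w_j,s)$, where $z$ extends coordinates of $Y$. If $p$ is a node, they are $(x,y,s)$ with $w_j=xy$. Put
\[
S_m=\{s:\ |\log|s||<c/m\},
\]
where $c>0$ is fixed and $S_1\Subset S$. We make three assumptions.

\begin{description}
\item[Assumption A] $w_j\equiv T_{jk}(s)w_k$ modulo $\cI^2$, where $T_{jk}=\mathrm{diag}(t_{jk}^{(1)},\dots,t_{jk}^{(r)})$ is holomorphic on $S$ and unitary on $\Uone$.
\item[Assumption B] There are $K>0$ and an integer $M\ge1$ with the following property. Let $a\in\mathbb{Z}^r$ with $|a|:=\sum a_\lambda=m\ge1$, let $s\in S_m$, and put $\tau=t^{-a}(s):=\prod_\lambda t^{(\lambda)}(s)^{-a_\lambda}$. Then every bounded holomorphic $0$-cochain $\beta$ satisfies
\[
|1-s^{Mm}|\,\|\beta\|_Y\le K\max_{j,k}\sup_{U_{jk}}|(\delta_\tau\beta)_{jk}| .
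\]
\item[Assumption C] $(Y\times\{s\},X_s)$ is of infinite type for all $s\in\Uone$.
\end{description}

\begin{theorem}\label{thm:family}
Under these assumptions, for each $s\in\Uone$ the ideal of $Y\times\{s\}$ in $X_s$ has generators $\widehat w_j=(\widehat w_j^1,\dots,\widehat w_j^r)$ near $U_j\times\{s\}$ such that $\widehat w_j=T_{jk}(s)\widehat w_k$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{K23}. In the notation of that paper, take $M=M_0$ and $c=\pi/(2M_0)$. Its Assumptions 2 and 3 give our setting and Assumption A. Its Assumption 4 gives B, because the factor $m\,d_{a,\nu}(s)$ there is at least a fixed positive multiple of $|1-s^{M_0m}|$. Its Assumption 5 is C. Its Assumption 1, on the vanishing of cohomology, is not needed.
\end{remark}

\section{Proof of Theorem \ref{thm:single}}

\subsection{Charts and flat bundles}

Replace $X$ by a neighborhood that deformation retracts onto $Y$. Then $N$ extends to a unitary flat bundle on $X$. Cover $Y$ by finitely many bidiscs $V_j$, with coordinates $(x,y)$ defined near $\overline{V_j}$, in which $Y$ is $\{y=0\}$ or $\{xy=0\}$. We arrange that no node lies in two of them. Let $t_{jk}$ be the transition functions of the extended bundle in flat unit frames. Multiplying $y$ or $xy$ by a unit, we get defining functions $w_j$ of $Y$ near $\overline{V_j}$ with
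\begin{equation}\label{eq:first}
w_j\equiv t_{jk}w_k \pmod{\cI^2},
\end{equation}
where $\cI$ is the ideal of $Y$. Choose $0\le\rho_j\in C_c^\infty(V_j)$ such that $\rho:=\sum\rho_j$ equals $1$ near $Y$. Put $U_j=Y\cap V_j$ and $U_j^*=Y\cap\{\rho_j>0\}$.

Fix an open neighborhood $W$ of $Y$, so thin that $\rho=1$ on $W$ and
\begin{equation}\label{eq:max}
\sup_{V_j\cap\,\supp\rho_k}|g|\le\sup_{V_{jk}\setminus W}|g|
\qquad (j\ne k,\ g\in\cO(V_{jk})).
\end{equation}
To see that this is possible, note that $\supp\rho_k$ is a compact subset of $V_k$ which avoids the node of $V_j$, if there is one. So for small $\varepsilon$, each point of $V_j\cap\supp\rho_k$ close to $Y$ lies on a transversal disc $\{x=\mathrm{const},\,|y|\le\varepsilon\}$, or $\{y=\mathrm{const},\,|x|\le\varepsilon\}$, contained in $V_{jk}$. The boundaries of these discs stay in a compact set disjoint from $Y$. Take $W$ disjoint from that set and apply the maximum principle.

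For functions $P_j$ on $V_j\setminus Y$ we use the submultiplicative norm
\[
\|P\|=\max_j\sup_{V_j\setminus W}|P_j| .
\]

Let $H$ be a space of closed real $1$-forms on $X$, vanishing near the nodes, which maps isomorphically onto $H^1(X,\mathbb{R})=H^1(Y,\mathbb{R})$. Give it a norm, and let $\Lambda\subset H$ be the lattice of forms with periods in $2\pi\mathbb{Z}$. Since $H_1(Y,\mathbb{Z})$ is free, every unitary flat line bundle on $X$ has, in suitable flat unit frames, the transition functions
\begin{equation}\label{eq:gauge}
\tau_{jk}=e^{\ii(\theta_j-\theta_k)},\qquad d\theta_j=\eta\ \text{ on }V_j,\qquad\theta_j(0,0)=0 .
\end{equation}
The form $\eta\in H$ can be chosen freely in a coset of $\Lambda$, which is $\Lambda$ itself exactly when the bundle is trivial.

\begin{lemma}\label{lem:period}
If $\eta\in H$ is non-zero, then $\int_X\eta\wedge d\rho\wedge\Omega\ne0$.
\end{lemma}

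\begin{proof}
By the residue formula the integral is $\pm2\pi\ii\int_Y\eta\wedge\omega$, where $\omega$ is the Poincar\'e residue of $\Omega$. If $Y$ is smooth, $\omega$ is a non-zero holomorphic form, and $\eta|_Y$ is cohomologous to $a\omega+\bar a\bar\omega$ with $a\neq0$. Hence $\int_Y\eta\wedge\omega=\bar a\int_Y\bar\omega\wedge\omega\ne0$.

If $Y$ is a cycle, choose a coordinate $z$ on each component of the normalization so that $z=\infty$ is glued to the point $z=0$ of the next component. At a node, $\omega$ has simple poles with opposite residues on the two branches. So $\omega=a\,dz/z$, with the same $a\ne0$ on all components. Each component contributes $2\pi\ii\,a\int_0^\infty\eta$. The sum is $2\pi\ii\,a$ times the period of $\eta$ around the cycle, which is not zero.
\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{prop:key}
There is a constant $C$ with the following property. Let $\tau$ be the transition functions, in flat unit frames, of a non-trivial unitary flat line bundle on $X$. Let $f_j=P_j+b_j$, where $P_j\in\cO(V_j\setminus Y)$ and $b_j$ is the standard extension of a holomorphic function on $U_j$. If all $\tau_{jk}f_k-f_j$ extend holomorphically to $V_{jk}$ and vanish on $Y$, then
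\[
\|b\|_Y\le C\|P\| .
\]
\end{proposition}

\begin{proof}
We may assume that $\|P\|<\infty$, and that $\tau$ is given by \eqref{eq:gauge} with $\eta\ne0$ of least norm in its coset. Put $g_j=e^{-\ii\theta_j}f_j$, so that $g_k-g_j=e^{-\ii\theta_j}(\delta_\tau f)_{jk}$. On $X\setminus Y$ define
\[
\Xi=\sum_j d\rho_j\wedge g_j\Omega .
\]
Since $\sum d\rho_j=0$ on $W$, we have
\begin{equation}\label{eq:Xi}
\Xi=\sum_j d\rho_j\wedge\frac{g_j-g_k}{w_j}\,(w_j\Omega)\qquad\text{on }W\cap V_k .
\end{equation}
Thus $\Xi$ extends to a smooth form with compact support on $X$. As $f_j\Omega$ is closed, $d\Xi=-\ii\,\eta\wedge\Xi$. Stokes' formula gives
\begin{equation}\label{eq:stokes}
\int_X\frac{\eta}{|\eta|}\wedge\Xi=0 .
\end{equation}

Next, $\delta_\tau P$ is holomorphic and equals $-\delta_\tau b$ on $Y$. So \eqref{eq:max} gives $\|\delta_\tau b\|_*\le2\|P\|$, and $\|b\|_Y$ is finite by \eqref{eq:shrink}. If the proposition fails, there is a sequence of data with $\|b\|_Y=1$ and $\|P\|\to0$; we omit its index. After passing to a subsequence, $\eta\to\eta_\infty$ and $\eta/|\eta|\to\eta'\ne0$ in $H$. By Lemma \ref{lem:montel}, we may also assume that $b$ converges uniformly on the $U_j$ to a non-zero section of the limit bundle.

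By (a) of \S\ref{sec:cochains}, $\eta_\infty\in\Lambda$. Therefore $|\eta|\le|\eta-\eta_\infty|\to0$, and the limit of $b$ is a constant $\sigma\ne0$. By (b), $b_j\to\sigma$ uniformly on $V_j$. Hence $g_j\to\sigma$ uniformly on $V_j\setminus W$.

Applying \eqref{eq:max} to $(\delta_\tau f)_{jk}/w_j$, we find that $(g_j-g_k)/w_j\to0$ uniformly on $V_j\cap\supp\rho_k$. The sets $\supp\rho_k$ cover $W$, so $\Xi\to0$ uniformly on $W$ by \eqref{eq:Xi}. Consequently $\Xi\to\sigma\,d\rho\wedge\Omega$ uniformly on $X$. In the limit, \eqref{eq:stokes} becomes $\int_X\eta'\wedge d\rho\wedge\Omega=0$, which contradicts Lemma \ref{lem:period}.
\end{proof}

\subsection{Construction of the coefficients}

Let $u$ be an indeterminate. For series $F_j(u)$ whose coefficients are meromorphic on $V_j$, write $(\delta F)_{jk}=F_k(t_{jk}^{-1}u)-F_j(u)$. On the coefficient of $u^n$ this is the coboundary of $N^{-n}$. We construct standard extensions $b_{j,n}$ such that the series
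\[
E_j(u)=1-\frac{u}{w_j}-\sum_{n\ge1}b_{j,n}u^n,\qquad
F_j(u)=-\log E_j(u)=\sum_{n\ge1}f_{j,n}u^n
\]
satisfy
\begin{equation}\label{eq:goal}
\delta f_n\in\cI\qquad(n\ge1).
\end{equation}
(The logarithm is modeled on the generating function of the Faber polynomials.) Drop the index $j$ and write $E=1-\sum e_nu^n$, so that $e_1=1/w+b_1$ and $e_n=b_n$ for $n\geq2$. The identity $\partial_uE=-E\,\partial_uF$ reads
\begin{equation}\label{eq:newton}
f_n=P_n+b_n,\qquad P_1=\frac1w,\qquad P_n=\sum_{l=1}^{n-1}\frac ln\,f_l\,e_{n-l}\quad(n\ge2).
\end{equation}

Suppose that $b_1,\dots,b_{n-1}$ have been chosen so that \eqref{eq:goal} holds below degree $n$. Put $b_n=0$ for the moment, and compare the coefficients of $u^n$ in
\[
(\delta E)_{jk}=E_j\cdot\bigl(e^{-(\delta F)_{jk}}-1\bigr).
\]
The left side has holomorphic coefficients, by \eqref{eq:first}. The coefficients of the bracket lie in $\cI$ below degree $n$, and the one of degree $n$ is $-\delta P_n$ modulo $\cI$. The coefficients of $E_j$ have at most simple poles along $Y$, and its constant term is $1$. Hence $\delta P_n$ is holomorphic.

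Its restriction to $Y$ is a cocycle of $N^{-n}$. Since $H^1(Y,N^{-n})=0$ by (a), this cocycle equals $-\delta b_n$ for a cochain $b_n$ on $\{U_j\}$. Taking the standard extension of $b_n$, we obtain \eqref{eq:goal} in degree $n$.

\subsection{End of the proof}

Proposition \ref{prop:key} gives $\sup_{V_j}|b_{j,n}|\le3C\|P_n\|$. By \eqref{eq:newton}, the numbers $c_n=\|e_n\|+\|f_n\|$ are finite and satisfy
\[
\|P_n\|\le c_n\le(6C+1)\|P_n\|\le(6C+1)\sum_{l=1}^{n-1}c_lc_{n-l}\qquad(n\ge2).
\]
By (c) they grow at most geometrically. Hence
\[
G_j(p,u):=w_jE_j=w_j(p)\Bigl(1-\sum_{n\ge1}b_{j,n}(p)u^n\Bigr)-u
\]
is holomorphic for $p\in V_j$ and small $u$. For $p\in U_j$ it equals $-u$. By the implicit function theorem, $G_j=0$ has a unique small solution $u=\widehat w_j(p)$ near $U_j$. The equation shows that $\widehat w_j$ is $w_j$ times a unit.

At a point $p\in U_{jk}$ we have
\[
G_k(\,\cdot\,,t_{jk}^{-1}u)=\frac{w_k}{w_j}\,e^{-(\delta F)_{jk}}\,G_j(\,\cdot\,,u),
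\]
and all factors lie in $\cO_{X,p}[[u]]$ by \eqref{eq:goal}. Since $\widehat w_j(p)=0$, we may substitute $u=\widehat w_j$ in the completion of $\cO_{X,p}$. This gives $G_k(\,\cdot\,,t_{jk}^{-1}\widehat w_j)=0$, so $\widehat w_j=t_{jk}\widehat w_k$ near $p$. \qed

\section{Proof of Theorem \ref{thm:family}}

We keep Koike's idea of using the maximum principle in $s$ on annuli of width about $1/m$. We apply it directly to the solution, on the whole annulus. We also replace the expansions of composite functions in \cite{K23} by a bilinear equation, in the manner of \cite{KS}.

\subsection{Charts}

Refine the cover, so that the charts become $V_j\times S_1$ with $V_j$ a small polydisc, the coordinates are defined near their closures, and no node lies in two charts. At a node we first reparametrize $x$ and $y$ so that their restrictions to $\mathcal Y$ do not depend on $s$; then $w_j$ is $xy$ times a unit. The new charts inherit $w_j$ and $T_{jk}$. From now on $U_j=Y\cap V_j$, and we fix a smaller cover $U_j^*\Subset U_j$. Assumption B still refers to the \emph{original} cover. We shall apply it only to cochains obtained from global sections, which can be written on either cover.

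For $j\ne k$, let $W_{jk}\subset V_j\times S_1$ be the union of the transversal coordinate polydiscs of radius $\varepsilon$ centered on $(U_j\cap U_k^*)\times S_1$. For small $\varepsilon$ it lies in the $k$-th chart and stays away from the nodes. A holomorphic function $g$ on $W_{jk}$ that vanishes on $\mathcal Y$ can be divided:
\begin{equation}\label{eq:div}
g=\sum_\lambda g_\lambda w_j^\lambda,\qquad \sup|g_\lambda|\le C_0\sup|g| .
\end{equation}
To do so, set the transversal variables to zero one at a time and use the Schwarz lemma. This works over any open subset of $S_1$, with the same $C_0$.

Call $a\in\mathbb{Z}^r$ \emph{admissible} if $m=|a|\ge1$ and $a$ is obtained by subtracting $1$ from one entry of a vector in $\mathbb{Z}_{\ge0}^r$. By Assumption A, $\log|t_{jk}^{(\lambda)}|=O(1/m)$ on $S_m$. So there is a constant $\Theta$ with $\Theta^{-1}\le|t_{jk}^{-a}|\le\Theta$ on $S_m$ for all admissible $a$.

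\subsection{The linear equation}

\begin{lemma}\label{lem:linear}
There is a constant $C_1$ with the following property. Let $a$ be admissible and $m=|a|$. Let $h$ be a holomorphic $1$-cocycle for $t^{-a}$ on $\{U_j\times S_m\}$ such that $h(s)$ is a coboundary for every $s\in\Uone$. Then $h=\delta\beta$ for a holomorphic cochain $\beta$ with
\[
\sup_{s\in S_m}\|\beta(s)\|_Y\le C_1\sup_{s\in S_m}\|h(s)\|_* .
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the line bundle on $Y\times S_m$ defined by $t^{-a}$. Its first direct image $\mathcal F$ under the proper projection to $S_m$ is coherent, by Grauert's theorem \cite{G}. For $s_0\in\Uone$ there is a cochain $\gamma$, independent of $s$, such that $h-\delta\gamma$ is divisible by $s-s_0$. So the section of the vector bundle $\mathcal F/\text{torsion}$ defined by $h$ vanishes on $\Uone$, hence everywhere. Thus near any $s_0\in S_m$ we can solve $(s-s_0)^lh=\delta\beta'$ for some $l\ge0$. Take $l$ minimal.

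Suppose $l\ge1$. Then $\sigma=\beta'(s_0)$ is a non-zero section, so $s_0^{Mm}=1$ by Assumption B. In particular $s_0\in\Uone$, and $\beta'-(s-s_0)^l\gamma$ defines a section of $\mathcal L$ modulo $(s-s_0)^2$. Write it as $\sigma+(s-s_0)\sigma'$ on the original cover. By \eqref{eq:shrink}, $\sigma$ and $\sigma'$ are bounded, so this cochain has coboundary $O(|s-s_0|^2)$. This contradicts Assumption B, because the zeros of $1-s^{Mm}$ are simple. Hence $l=0$. The local solutions are unique by Assumption B, so they glue to a solution $\beta$ over $S_m$.

For $s\in S_m\setminus S_{2m}$ we have $|1-s^{Mm}|\ge1-e^{-Mc/2}$. For these $s$, we claim that $\|\beta(s)\|_Y\le C_1\|h(s)\|_*$ with $C_1$ independent of $a$, $s$ and $h$. Otherwise Lemma \ref{lem:montel} gives a sequence $\tau^\nu$ of such cocycles $t^{-a}(s)$ whose limit has a non-zero section $\sigma$. Then $\delta_{\tau^\nu}\sigma\to0$ uniformly on the original cover, contrary to Assumption B. The maximum principle in $s$ now gives the stated bound on all of $S_m$.
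\end{proof}

\subsection{Construction and estimates}

Let $u\in\mathbb{C}^r$. We seek a vector $\Phi_j=\sum_{n\ge1}\Phi_{j,n}$ on the $j$-th chart and a matrix $A_{jk}=\sum_{n\ge0}A_{jk,n}$ on $W_{jk}$, with terms homogeneous of degree $n$ in $u$ and $\Phi_{j,1}=u$, such that $G_j(u)=w_j-\Phi_j(u)$ satisfies
\begin{equation}\label{eq:bilinear}
T_{jk}G_k(T_{jk}^{-1}u)=(1+A_{jk}(u))\,G_j(u).
\end{equation}
The terms of degree $n\ge2$ will be defined over $S_{n-1}$, and the others over $S_1$.

In degrees $0$ and $1$ the equation says $A_0w_j=T_{jk}w_k-w_j$ and $A_1w_j=A_0u$. By Assumption A and \eqref{eq:div} it has bounded solutions, with $A_0=0$ on $\mathcal Y$. In degree $n\ge2$ it says
\begin{equation}\label{eq:degree}
A_nw_j=h_n+A_0\Phi_{j,n}-\delta\Phi_n,\qquad h_n:=\sum_{l=1}^{n-1}A_{n-l}\Phi_{j,l},
\end{equation}
where $\delta\Phi_n=T_{jk}\Phi_{k,n}(T_{jk}^{-1}u)-\Phi_{j,n}(u)$. On each scalar coefficient, $\delta$ is the coboundary for $t^{-a}$, with $a$ admissible and $|a|=n-1$.

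Suppose that the terms of degree less than $n$ are known, and set the others to zero for the moment. The left side of \eqref{eq:bilinear} minus the right side is then $h_n(u)+O(|u|^{n+1})$. Let $u=v_j$ be the solution of $G_j=0$ near $\mathcal Y$ given by the implicit function theorem. Then $v_j\equiv w_j$ modulo $\cI^2$. Moreover $G_k(u)$ is $v_k-u$ multiplied by a matrix that is the identity on $\mathcal Y\times\{u=0\}$. Substituting $u=v_j$, we get
\[
T_{jk}v_k-v_j\equiv h_n(v_j)\pmod{\cI^{n+1}}
\]
along $U_j\cap U_k^*$. Since the $U_k^*$ cover $Y$, the system $\{v_j\}$ is of type $n-1$, and its Ueda cocycle extends $h_n|_{\mathcal Y}$ to $U_{jk}\times S_{n-1}$. By Assumption C, Lemma \ref{lem:linear} applies to each coefficient of this cocycle. We thus solve $\delta\Phi_n=h_n$ on $\mathcal Y$ and take standard extensions. The right side of the first equation in \eqref{eq:degree} now vanishes on $\mathcal Y$, and \eqref{eq:div} gives $A_n$.

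Measure a term by the sum, over its entries and monomials, of the suprema of the coefficients, taken over all charts or all $W_{jk}$. As the annuli decrease, we obtain
\begin{gather*}
\|h_n\|\le\sum_{l=1}^{n-1}\|A_{n-l}\|\,\|\Phi_l\|,\qquad \|\Phi_n\|\le3C_1\|h_n\|,\\
\|A_n\|\le rC_0\bigl(\|h_n\|+(\|A_0\|+1+\Theta)\|\Phi_n\|\bigr).
\end{gather*}
So (c) applies to $c_n=\|A_n\|+\|\Phi_n\|$.

\subsection{End of the proof}

A point $s\in\Uone$ lies in every $S_m$, so on $X_s$ both series converge for small $u$. Let $u=\widehat w_j$ be the small solution of $G_j=0$. Then $\widehat w_j\equiv w_j$ modulo $\cI^2$, and \eqref{eq:bilinear} gives $\widehat w_j=T_{jk}(s)\widehat w_k$ near $U_j\cap U_k^*$, hence near $U_{jk}$. Multiplying by the transition matrices, we can glue these functions along each member of the original cover. \qed

\section{Proof of Theorems \ref{thm:cycle} and \ref{thm:smooth}}

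Let $(X,Y)$ be as in \S1. Suppose first that $N$ is unitary flat. This is automatic for smooth $Y$, since $\deg N=0$. We claim that $[Y]$ is unitary flat near $Y$. If $N$ is not torsion, this is Theorem \ref{thm:single}.

If $N$ has finite order $m$, the claim is classical. We have $H^1(X,\cO_X)=0$, and $H^1(Y,N^l)=0$ for $0<l<m$. The sequences
\[
0\to\cO_X((l-1)Y)\to\cO_X(lY)\to N^l\to0
\]
then give $H^1(X,\cO_X((m-1)Y))=0$. So a trivialization of $N^m$ lifts to a meromorphic function $F$ whose divisor near $Y$ is $-mY$. The local branches of $F^{-1/m}$ are the required defining functions.

Lemma \ref{lem:metric} now gives Theorem \ref{thm:smooth}, and shows that (ii) implies (i) and (iii) in Theorem \ref{thm:cycle}. Also (i) implies (iv), because a smooth curvature form differs from the current of integration over $Y$.

Finally, suppose that (ii) fails. By Theorem \ref{thm:nonunitary}, (iv) fails, and some $V\setminus Y$ carries a strongly plurisubharmonic function. On a compact Levi-flat hypersurface in $V\setminus Y$ this function would attain a maximum, contradicting its strict subharmonicity on the leaf through that point. So (iii) fails too. \qed

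\end{document}
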